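# A short proof of the $D^{-3}$ gap bound for horoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Ennis, Nguyen and Wei, and independently Park, proved that a horoconvex domain of large diameter $D$ in $\mathbb H^n$ has fundamental gap at least $c_nD^{-3}$. We give a short proof in all dimensions. It uses one test function, one integration along rays, and the Harnack and Poincaré inequalities on a ball of fixed radius. It applies to every domain lying between two large concentric balls whose radii differ by a bounded amount, and it gives explicit constants.

## 1. Introduction

Let $\mathbb H^n$, $n\ge2$, be hyperbolic space of curvature $-1$. A compact domain is *horoconvex* if it is an intersection of closed horoballs. We write $\lambda_1<\lambda_2$ for the first two Dirichlet eigenvalues of a bounded connected open set. For a compact domain they are taken on the interior.

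**Theorem 1.** *For every $n\ge2$ there are $c_n>0$ and $D_n<\infty$ such that every compact horoconvex domain $\Omega\subset\mathbb H^n$ of diameter $D\ge D_n$ satisfies*
$$\lambda_2(\Omega)-\lambda_1(\Omega)\ge c_nD^{-3}.$$
*One may take $D_n=13+2\log n$ and $c_n=(81n)^{-8n}$.*

We deduce this from a statement with no convexity or regularity hypothesis. Throughout, $B_t$ is the open ball of radius $t$ about a point $o$.

**Theorem 2.** *Let $n\ge2$ and $C\ge0$, and put $K=C+3+\log n$. There is $c(n,C)>0$ such that, for $R\ge C+K+1$, every connected open set $\Omega$ with $B_{R-C}\subset\Omega\subset B_R$ satisfies*
$$\lambda_2(\Omega)-\lambda_1(\Omega)\ge c(n,C)R^{-3}.$$
*One may take $c(n,C)=e^{-8nK}$.*

### Previous results

Convex Euclidean domains have gap at least $3\pi^2/D^2$, by Andrews and Clutterbuck [1]. Convex domains in $\mathbb H^n$ admit no positive lower bound in terms of the diameter [5]. For large horoconvex domains, Nguyen, Stancu and Wei [11] proved the upper bound $C(n)D^{-3}$, so the exponent in Theorem 1 is sharp. Khan and Tuerkoen [8] proved a lower bound that decays doubly exponentially in $D$.

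Theorem 1, with non-explicit constants, is due to Dai, Ennis, Nguyen and Wei [6, Theorem 1] and to Park [12, Theorem 1.1]. These are the two proofs I know that cover all dimensions. Both reduce the problem to a limiting nonlocal operator on $\mathbb S^{n-1}$. Both then obtain a uniform gap for that operator from semigroup positivity and compactness.

The reduction in [6] uses boundary flattening, a Hadamard formula, and Jost and Green function estimates. It also proves the bound of Theorem 2 for Lipschitz radial graphs, with a threshold for $R$ that depends on the Lipschitz constant [6, Theorem 2]. The reduction in [12] uses threshold scattering and a Grushin problem. For $n=2,3$ there is also a short proof by comparison with balls [6, Proposition 1], but it fails for $n\ge4$.

### What is new

The main contribution is the proof, which is complete in Sections 2–4. It needs no limiting operator, spherical harmonics, eigenvalue asymptotics or approximation of domains. Besides the basic variational theory of Dirichlet eigenvalues, it quotes only the textbook Harnack and Poincaré inequalities.

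The proof also strengthens the known statements in two ways. Theorem 2 contains [6, Theorem 2] and removes its graph and Lipschitz hypotheses. The constants are effective, a point left open in [6]. Their values are computed in Section 5, which is not needed for the existence of $c_n$ and $D_n$. The values are not meant to be sharp, and we do not recover Park's variational formula for the optimal asymptotic constant.

### The idea

On a ball of large radius $R$, the first eigenvalue is about $(n-1)^2/4+\pi^2/R^2$. A bounded change in the radial length changes this by order $R^{-3}$. The domain $\Omega$ is shorter than $B_R$ by at most $C$ at the outer end. Removing a central ball $B_K$ shortens the radial interval by more than this at the inner end.

Hence a normalized function with energy close to $\lambda_1(\Omega)$ has mass at least of order $R^{-3}$ in the *fixed* ball $B_K$. On that ball, the Harnack and Poincaré inequalities bound the mass of a suitable combination of the first two eigenfunctions by a constant times the gap.

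Combining an exterior estimate with a local Poincaré inequality is a known method for proving spectral gaps of diffusions; see Wang [15] and Bakry, Barthe, Cattiaux and Guillin [2]. The observation here is that it is accurate at the scale $R^{-3}$.

## 2. Three inequalities

Put $a=(n-1)/2\ge\frac12$. In polar coordinates $(r,\theta)$ about $o$, the volume element is $J(r)\,dr\,d\theta$, where
$$J=\sinh^{2a}r,\qquad J'=2a\coth r\cdot J\ge 2aJ .$$
Functions are real-valued, and elements of $H_0^1$ are extended by zero. In this section $\Omega$ is bounded, open and connected.

The first lemma is a standard test-function estimate. Sharper results for balls are in [9, 14].

**Lemma 3.** *If $\ell>0$ and $B_{\ell+\log n}\subset\Omega$, then*
$$\lambda_1(\Omega)\le a^2+\frac{\pi^2}{\ell^2}+\frac{\pi^2}{2\ell^3}.$$

*Proof.* Let $s=\log n$. On $s\le r\le s+\ell$ put
$$w=\sin\frac{\pi(r-s)}{\ell},\qquad v=\frac{w}{\sinh^{a}r},$$
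and put $v=0$ elsewhere. Then $v\in H_0^1(\Omega)$ and $\int v^2J\,dr=\int w^2\,dr=\ell/2$. We have $v'^2J=(w'-aw\coth r)^2$. Integrating the cross term by parts gives
$$\int v'^2J\,dr=\int_s^{s+\ell}\Big(w'^2+a^2w^2+\frac{a(a-1)}{\sinh^2r}\,w^2\Big)dr .$$
The first two terms contribute $(\pi^2/\ell^2+a^2)\,\ell/2$. With $t=r-s$ we have $\sinh r\ge e^t\sinh s\ge ae^t$ and $|w|\le\pi t/\ell$. So the third term contributes at most
$$\frac{\pi^2}{\ell^2}\int_0^\infty t^2e^{-2t}\,dt=\frac{\pi^2}{4\ell^2}.$$
Divide by $\ell/2$. ∎

The second lemma refines McKean's argument [10] for the bound $\lambda_1\ge a^2$. It imposes no boundary condition on the inner sphere.

**Lemma 4.** *Let $0<K<R$ and*
$$\mu=a^2+\frac{\pi^2}{(R-K+2)^2}.$$
*Then every $u\in H_0^1(B_R)$ satisfies*
$$\int_{B_R\setminus B_K}|\nabla u|^2\ge\mu\int_{B_R\setminus B_K}u^2 .$$

*Proof.* By density we may assume $u\in C_c^\infty(B_R)$. Put $k=\pi/(R-K+2)$ and
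$$g(r)=a+k\cot\big(k(R-r)\big),\qquad K\le r<R .$$
Here $0<k(R-r)\le\pi-2k$. On $(0,\pi)$ the cotangent is decreasing and satisfies $\cot x\le1/x$. Hence
$$g\ge a-k\cot 2k\ge a-\tfrac12\ge0 .$$
Also $g'=k^2+(g-a)^2$, that is, $g'+2ag=\mu+g^2$. Since $g\ge0$ and $J'\ge2aJ$, along each ray we have
$$\partial_r(gJu^2)\ \ge\ J\big[(\mu+g^2)u^2+2guu_r\big]\ \ge\ J\big[\mu u^2-u_r^2\big].$$
The integral of the left side over $[K,R)$ is $-g(K)J(K)u(K,\theta)^2\le0$. Therefore
$$\int_K^Ru_r^2J\,dr\ge\mu\int_K^Ru^2J\,dr.$$
Integrate in $\theta$ and use $u_r^2\le|\nabla u|^2$. ∎

The third lemma controls the central ball.

**Lemma 5.** *For each $K>0$ there is $P=P(n,K)<\infty$ with the following property. Suppose $B_{K+1}\subset\Omega$, and let $\phi>0$ be a first eigenfunction of $\Omega$. If $u\in H_0^1(\Omega)$ and $\int_{B_K}u/\phi=0$, then*
$$\int_{B_K}u^2\le P\int_\Omega\big(|\nabla u|^2-\lambda_1u^2\big).$$

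*Proof.* We have $\Delta\phi+\lambda_1\phi=0$ on $B_{K+1}$, with $0<\lambda_1\le\lambda_1(B_1)$. In normal coordinates on $B_{K+1}$, this equation is uniformly elliptic, with coefficient bounds depending only on $n$ and $K$. The interior Harnack inequality [7, Corollary 8.21] gives $H=H(n,K)$ such that
$$\sup_{B_K}\phi\le H\inf_{B_K}\phi. \tag{1}$$
The Poincaré inequality on $B_K$ gives $Q=Q(n,K)$ such that
$$\int_{B_K}f^2\le Q\int_{B_K}|\nabla f|^2\qquad\text{for all } f\in H^1(B_K)\text{ with }\int_{B_K}f=0. \tag{2}$$

For any $u\in C_c^\infty(\Omega)$, the function $f=u/\phi$ satisfies
$$|\nabla u|^2=\phi^2|\nabla f|^2+\nabla\phi\cdot\nabla(f^2\phi).$$
The last term integrates to $\lambda_1\int_\Omega u^2$. Hence
$$\int_{B_K}\phi^2|\nabla f|^2\le\int_\Omega\big(|\nabla u|^2-\lambda_1u^2\big). \tag{3}$$
Since $\phi$ is smooth and positive on $\overline{B_K}$, inequality (3) extends by density to all $u\in H_0^1(\Omega)$. If also $\int_{B_K}f=0$, then (2) and (1) give
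$$\int_{B_K}u^2\le Q\,\Big(\sup_{B_K}\phi\Big)^2\int_{B_K}|\nabla f|^2\le QH^2\int_{B_K}\phi^2|\nabla f|^2 .$$
By (3), we may take $P=QH^2$. ∎

## 3. Proof of Theorem 2

Put $\ell=R-C-\log n$. Then $B_{\ell+\log n}\subset\Omega$, and our choice of $K$ gives $R-K+2=\ell-1\ge3$. The constant of Lemma 4 therefore satisfies $\mu\le a^2+\pi^2/9\le n^2$ and
$$\mu=a^2+\frac{\pi^2}{(\ell-1)^2}\ge a^2+\frac{\pi^2}{\ell^2}+\frac{2\pi^2}{\ell^3}.$$
By Lemma 3,
$$\mu-\lambda_1\ge\frac{3\pi^2}{2\ell^3}\ge R^{-3}. \tag{4}$$

Since $R-C\ge K+1$, we have $B_{K+1}\subset\Omega$. The first two eigenfunctions span a two-dimensional space, which therefore contains a function $u$ with
$$\int_\Omega u^2=1,\qquad \int_{B_K}u/\phi=0 .$$
This function satisfies $\int_\Omega|\nabla u|^2\le\lambda_2$, and it lies in $H_0^1(B_R)$. Lemma 4 and then Lemma 5 give
$$\lambda_2\ \ge\ \int_\Omega|\nabla u|^2\ \ge\ \mu\Big(1-\int_{B_K}u^2\Big)\ \ge\ \mu-\mu P(\lambda_2-\lambda_1).$$
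Subtract $\lambda_1$, rearrange, and use (4):
$$\lambda_2-\lambda_1\ \ge\ \frac{\mu-\lambda_1}{1+\mu P}\ \ge\ \frac{R^{-3}}{1+n^2P}. \tag{5}$$
The constant $P=P(n,K)$ depends only on $n$ and $C$. This proves the theorem, apart from the numerical value of $c(n,C)$, which is checked in Section 5. ∎

## 4. Proof of Theorem 1

The next lemma is a form of the Borisenko–Miquel estimate [4], which is also the starting point of [6]. We prove it directly.

**Lemma 6.** *Let $\Omega$ be compact and horoconvex, with diameter $D>2\log2$. Choose $p,q\in\Omega$ with $d(p,q)=D$, and let $o$ be their midpoint. Then*
$$B_{D/2-\log2}\subset\Omega\subset B_{D/2+\log2}.$$

*Proof.* In the hyperboloid model, $\cosh d(x,y)=-\langle x,y\rangle$ and
$$p+q=2\cosh(D/2)\,o. \tag{6}$$
Write $r=d(o,x)$. If $x\in\Omega$, pairing (6) with $x$ gives
$$e^r<2\cosh r=\frac{\cosh d(x,p)+\cosh d(x,q)}{\cosh(D/2)}\le\frac{2\cosh D}{\cosh(D/2)}\le2e^{D/2}.$$
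This is the outer inclusion.

A closed horoball has the form $\{F\le1\}$, where $F(x)=-\langle x,\xi\rangle$ and $\xi$ is a future-pointing null vector. If it contains $\Omega$, pairing (6) with $\xi$ gives
$$F(o)\le\frac1{\cosh(D/2)}\le2e^{-D/2}.$$
In polar coordinates about $o$ there is a unit vector $\eta$ such that
$$F(x)=F(o)\big(\cosh r-(\theta\cdot\eta)\sinh r\big)\le F(o)e^r\le 2e^{r-D/2}.$$
So every horoball containing $\Omega$ contains $B_{D/2-\log2}$. The intersection of these horoballs is $\Omega$. ∎

*Proof of Theorem 1.* The interior of $\Omega$ is convex, hence connected. By Lemma 6 it satisfies the inclusions of Theorem 2 with
$$R=D/2+\log2,\qquad C=2\log2,\qquad K=3+\log(4n).$$
The condition $R\ge C+K+1$ reads $D\ge8+6\log2+2\log n$, which holds when $D\ge13+2\log n$. In that range $R\le D$, so
$$\lambda_2-\lambda_1\ge c(n,2\log2)\,D^{-3}.$$
Finally, $e^K=4e^3n<81n$, so $e^{-8nK}\ge(81n)^{-8n}$. ∎

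*Remark.* Horoconvexity is sometimes defined by requiring a supporting horoball at every boundary point. A compact domain with this property is an intersection of horoballs, so Theorem 1 applies to it. Indeed, let $z\notin\Omega$, and join $z$ to an interior point $y$. The segment meets $\partial\Omega$ at a point $x$. A supporting horoball $\{F\le1\}$ at $x$ has $F(y)<1=F(x)$. Since $F$ is convex along geodesics, $F(z)>1$.

## 5. The numerical constant

It remains to check that $1+n^2P\le e^{8nK}$ in (5). We estimate the constants in (1) and (2), using $K\ge3$.

**The Harnack constant.** Let $\Phi$ be the smooth radial solution of $\Delta\Phi+\lambda_1\Phi=0$ with $\Phi(0)=1$. Let $x\in B_K$. Averaging $\phi$ over rotations about $x$ gives a smooth radial solution of the same equation. So for $t\le1$, the mean of $\phi$ over the sphere of radius $t$ about $x$ is $\phi(x)\Phi(t)$. Thus $\Phi$ is positive on $[0,1]$, and it decreases there because $(J\Phi')'=-\lambda_1J\Phi$. Moreover,
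$$\int_{B_t(x)}\phi=m(t)\phi(x),\qquad m(t)=|\mathbb S^{n-1}|\int_0^t\Phi J\,dr.$$
If $x,y\in B_K$ and $\delta=d(x,y)<1$, then $B_{1-\delta}(y)\subset B_1(x)$. Hence $m(1-\delta)\phi(y)\le m(1)\phi(x)$. Letting $y\to x$ gives
$$|\nabla\log\phi|\le\frac{m'(1)}{m(1)}\le\frac{J(1)}{\int_0^1J\,dr}\le n\coth1\le\frac{4n}3\qquad\text{on }B_K.$$
The third inequality uses $\cosh1\int_0^1J\,dr\ge\int_0^1J\cosh r\,dr=(\sinh1)^n/n$. Since $B_K$ is convex with diameter $2K$, we may take $H=e^{8nK/3}$.

**The Poincaré constant.** The Payne–Weinberger inequality [13, 3] states that on a convex Euclidean domain of diameter $d$,
$$\min_{b\in\mathbb R}\int(f-b)^2dx\le\frac{d^2}{\pi^2}\int|\nabla f|_{\rm Euc}^2\,dx.$$
In normal coordinates, $B_K$ is a Euclidean ball of diameter $2K$. With $\sigma=(\sinh K)/K$, we have there
$$dx\le dV\le\sigma^{n-1}dx,\qquad |\nabla f|_{\rm Euc}\le\sigma|\nabla f|.$$
If $\int_{B_K}f\,dV=0$, then $\int_{B_K}f^2dV=\min_b\int_{B_K}(f-b)^2dV$. So (2) holds with
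$$Q=\sigma^{n+1}(2K/\pi)^2\le e^{(n+1)K}\le e^{3nK/2}.$$

Together these give $P=QH^2\le e^{7nK}$, and hence $1+n^2P\le(1+n^2)e^{7nK}\le e^{8nK}$. ∎
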